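# A short proof of the explicit Ingham zero density estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Put $\theta=3(1-\sigma)/(2-\sigma)$. We prove that $N(\sigma,T)\le 15\,(T\log T/11)^{\theta}\log^2T$ for $1/2\le\sigma\le1$ and $T\ge3\cdot10^{12}$. This contains the explicit Ingham estimate of Chourasiya and Simonič, with smaller constants and no secondary terms. The proof consists of three short lemmas, and its numerical steps can be checked on a pocket calculator.

## 1. Introduction

Let $N(\sigma,T)$ count, with multiplicity, the zeros $\rho=\beta+i\gamma$ of $\zeta$ with $\beta\ge\sigma$ and $0<\gamma\le T$. Throughout,
$$\theta=\frac{3(1-\sigma)}{2-\sigma},\qquad\text{so that}\qquad \frac{7-5\sigma}{2-\sigma}=2+\theta .$$

### Known results

Ingham [I] proved $N(\sigma,T)\ll T^\theta\log^5T$, and Huxley [Hu, Ch. 23] refined the logarithmic factor. Chourasiya and Simonič [CS, Corollary 1] lowered it further and gave the first explicit version. For $T\ge3\cdot10^{12}$ and $1/2\le\sigma\le1$, they proved
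$$N(\sigma,T)\le \mathfrak B_1T^\theta(\log T)^{2+\theta}+\mathfrak B_2\log^2T+\mathfrak B_3\log T. \tag{1}$$
The constants are positive and are tabulated on sixteen ranges of $\sigma$. The constant $\mathfrak B_1$ increases from $5.069$ to $46.06$, and is at least $17.21$ for $\sigma\ge4/5$. They obtain (1) by optimising a bound with free parameters [CS, Theorem 1]. I know of no other proof of (1).

Better bounds exist in parts of the strip: see [S] near $\sigma=1/2$, [GM] for $\sigma>0.7$, and [KLN, Be] near $\sigma=1$. The preprint [O] announces that there are no zeros with $\beta>7/8$. None of these results is used here.

### The result

**Theorem.** *Let $T\ge3\cdot10^{12}$, $\mathcal L=\log T+4$ and $1/2\le\sigma\le1$. Then*
$$N(\sigma,T)\le 11.4\Big(\frac{T\mathcal L}{13}\Big)^{\theta}\mathcal L^2. \tag{2}$$

Since $\mathcal L\le1.14\log T$, this gives
$$N(\sigma,T)\le 15\cdot11^{-\theta}\,T^\theta(\log T)^{2+\theta}.$$
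For $\sigma\le4/5$ we have $\theta\ge1/2$, so the constant is below $4.6<5.069$. For $\sigma\ge4/5$ it is at most $15<17.21$. Hence **(1) holds on every range, even with $\mathfrak B_2=\mathfrak B_3=0$.** The appendix shows that the parametric Theorem 1 of [CS] also follows, for every admissible choice of parameters.

### What is simpler

We keep Ingham's plan: estimate $f=1-\zeta M$, for a mollifier $M$, in $L^{4/3}$ on the critical line and in $L^2$ just right of $\Re s=1$. The steps change as follows.

| In [CS] | Here |
|---|---|
| Littlewood's lemma, bounds for the argument and for an integral on $\Re s=3/2$, and a truncated form of Gabriel's convexity theorem | Lemma 1: pair $f$ with a Blaschke product and apply the three-lines theorem |
| An explicit bound for $\sum_{d,e\le X}\mu(d)\mu(e)[d,e]^{-1-\varepsilon}$, a delicate sum (see [DIT] and the computer-assisted [RZ]) | Lemma 2: a different mollifier, for which one Euler product suffices |
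| An explicit asymptotic formula for the fourth moment, with eleven numerically optimised parameters | Lemma 3: an upper bound, by counting solutions of $n_1n_2=n_3n_4$ |
| The Montgomery–Vaughan mean value theorem with Preissmann's constant | The elementary inequality (5) |

The fourth-moment asymptotic is a separate result of [CS]. We neither need it nor reprove it.

The new steps are Lemmas 1 and 2, which build on classical ideas. Lemma 1 combines Hardy-space duality, familiar for $\zeta$ from the Nyman–Beurling theory (compare [BSY]), with Thorin's interpolation device. The functions $\psi_k$ in Lemma 2 are Selberg's pseudocharacters (see [J]), and we treat them by Schur's test. The method of Lemma 3 is standard.

### Quoted results

Beyond textbook facts, the proof of the Theorem uses two explicit results. The first is the bound $N(1/2,T)\le T\log T$ in our range of $T$, a crude consequence of Backlund's zero-counting formula [Ba]. The second is the Riemann–Siegel formula with Gabcke's error bound [Ga], in the form
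$$|\zeta(\tfrac12+it)|\le2|P(t)|+0.4\quad(|t|\ge200),\qquad P(t)=\sum_{n\le\sqrt{|t|/2\pi}}n^{-1/2-it}. \tag{3}$$
This is [Hi, Lemma 2.1], where the remainder is $1.48|t|^{-1/4}+0.127|t|^{-3/4}<0.4$.

## 2. Notation

Fix $T\ge3\cdot10^{12}$ and put
$$X=\lceil2T\rceil,\qquad \eta=\frac{2}{5\mathcal L},\qquad b=1+\frac\eta2 .$$
Then $\mathcal L>32.7$ and $\log X\le\mathcal L-3.3$. All means are taken with respect to the Cauchy probability measure:
$$d\nu(t)=\frac{X\,dt}{\pi(X^2+t^2)},\qquad \|F\|_{x,p}=\Big(\int_{\mathbb R}|F(x+it)|^p\,d\nu(t)\Big)^{1/p}.$$

If $F$ is holomorphic on $\Re s\ge\alpha$ and is $O(|s|^{1/2})$ at infinity there, closing the contour to the right gives Poisson's formula
$$\int F(\alpha+it)\,d\nu(t)=F(\alpha+X). \tag{4}$$
In particular $\int(m/n)^{it}d\nu=\min(m/n,n/m)^X$. Comparison with an integral shows that the sum of this over $m\ge1$ is at most $1+\frac n{X+1}+\frac n{X-1}$. Using $2|c_mc_n|\le|c_m|^2+|c_n|^2$, we obtain, whenever $\sum|c_n|<\infty$,
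$$\int\Big|\sum_nc_nn^{-it}\Big|^2d\nu\le\sum_n|c_n|^2\Big(1+\frac{2n}{X-1}\Big). \tag{5}$$

## 3. Counting zeros by duality

**Lemma 1.** *Let $1/2<\alpha<1$. Let $f$ be entire, with $f(s)=O(|s|^{1/2})$ on $\Re s\ge1/2$ and $|f(\alpha+X)|\le1/X$. Let $Z$ be a finite sub-multiset of the zeros of $1-f$ in $\alpha<\Re s\le1$, invariant under conjugation. Then*
$$\sum_{\beta+i\gamma\in Z}\log\Big(1+\frac{4X(\beta-\alpha)}{X^2+\gamma^2}\Big)\le e^{8/X}\Big(2^{1/3}\|f\|_{1/2,4/3}^{4/3}\Big)^{\vartheta}\Big(\|f\|_{b,2}^2\Big)^{1-\vartheta},$$
*where $\vartheta=3(b-\alpha)/(3b-\alpha-1)$.*

*Proof.* Assume that $Z$ is nonempty. Put
$$B(s)=\prod_{\rho\in Z}\frac{s-\rho}{s+\bar\rho-2\alpha},\qquad s_0=\alpha+X,\qquad r=B(s_0),\qquad D=\frac1r-r .$$
We have $0<r<1$ by the symmetry of $Z$, and
$$D\ge\log r^{-2}=\sum_{Z}\log\Big(1+\frac{4X(\beta-\alpha)}{(X-\beta+\alpha)^2+\gamma^2}\Big).$$
So it suffices to bound $D$.

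*The test function.* Let $g(t)=1-\overline{B(\alpha+it)}$. On $\Re s=\alpha$ we have $\bar B=1/B$, so $fg=f-\bar B+(1-f)/B$. The function $(1-f)/B$ is entire, so (4) gives
$$\int f(\alpha+it)g(t)\,d\nu=f(s_0)-r+\frac{1-f(s_0)}r=D-f(s_0)\Big(\frac1r-1\Big).$$
Since $0<1/r-1<D$, it follows that
$$\Big|\int f(\alpha+it)g(t)\,d\nu\Big|\ge\Big(1-\frac1X\Big)D\ge e^{-2/X}D. \tag{6}$$

Next, $|g|^2=2-2\Re B$ and $|g|^4=6-8\Re B+2\Re (B^2)$. Also $D=(1-r)(1+1/r)$ and $1+1/r\ge3-r\ge2$. Hence (4) gives
$$\int|g|^2d\nu=2(1-r)\le D,\qquad \int|g|^4d\nu=2(1-r)(3-r)\le2D.$$
Write $\alpha=(1-\tau)/2+\tau b$ and $q=4/(1+\tau)\in(2,4)$. By Hölder's inequality,
$$J:=\int|g|^qd\nu\le2^{q/2-1}D. \tag{7}$$

*Moving to the two outer lines.* Let $w$ be the affine function with $w(1/2)=1/4$ and $w(b)=1/2$, so that $w(\alpha)=1/q$. Define
$$\phi(z)=e^{(z-\alpha)^2/X}\int f(z+it)\,g(t)\,|g(t)|^{qw(z)-1}\,d\nu(t),$$
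with the integrand taken as $0$ where $g=0$. This function is continuous and bounded on $1/2\le\Re z\le b$, and holomorphic inside.

The density of $\nu$ has logarithmic derivative at most $1/X$ in modulus. Translating by $y=\Im z$ therefore changes it by a factor of at most $e^{|y|/X}$. The Gaussian factor has modulus at most $e^{(1-y^2)/X}$, and $1+|y|-y^2\le2$. So Hölder's inequality gives
$$|\phi(\tfrac12+iy)|\le e^{2/X}\|f\|_{1/2,4/3}\,J^{1/4},\qquad |\phi(b+iy)|\le e^{2/X}\|f\|_{b,2}\,J^{1/2}.$$
The integral in (6) is $\phi(\alpha)$. The three-lines theorem and (7) now yield
$$D\le e^{4/X}\|f\|_{1/2,4/3}^{1-\tau}\|f\|_{b,2}^{\tau}\,J^{1/q}\le e^{4/X}\big(2^{1/4}\|f\|_{1/2,4/3}\big)^{1-\tau}\|f\|_{b,2}^{\tau}\,D^{(1+\tau)/4}.$$
Divide by $D^{(1+\tau)/4}$ and raise to the power $4/(3-\tau)\le2$. The lemma follows because $\vartheta=3(1-\tau)/(3-\tau)$. ∎

## 4. The mollifier

Instead of truncating $\sum\mu(d)d^{-s}$, we average finite Euler products:
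$$M(s)=\frac1{X-1}\sum_{k=2}^X\ \prod_{p\mid k}(1-p^{1-s})=\sum_{d}\frac{\lambda_d}{d^s},\qquad f=1-\zeta M .$$
Since $M(1)=0$, the function $f$ is entire. The standard bound for $\zeta$ gives $f(s)=O(|s|^{1/2})$ on $\Re s\ge1/2$.

We have $\lambda_1=1$, and $\lambda_d=\mu(d)\,d\lfloor X/d\rfloor/(X-1)$ for $d\ge2$. For $2\le d\le X$, the integer $d\lfloor X/d\rfloor$ differs from $X-1$ by at most $d-1$. For $d>X$, we have $\lambda_d=0$. Hence, for all $d$,
$$|\lambda_d-\mu(d)|\le\frac dX,\qquad |\lambda_d|\le\frac X{X-1}\,\mu^2(d). \tag{8}$$
Write $\zeta M=\sum a_nn^{-s}$. Then $a_1=1$, and (8) gives
$$|a_n|\le\frac1X\sum_{d\mid n}d=\frac nX\sum_{d\mid n}\frac1d\qquad(n\ge2). \tag{9}$$
In particular $|f(\alpha+X)|\le X^{-1}\sum_{n\ge2}n^{2-X}\le1/X$, so Lemma 1 applies to $f$.

**Lemma 2.** $\|f\|_{b,2}^2\le4.7\,\mathcal L/X$.

*Proof.* We first bound $S=\sum_na_n^2n^{-1-\eta}$. Put $\psi_k(n)=\prod_{p\mid(k,n)}(1-p)$, which is multiplicative in each variable. Then $a_n=\frac1{X-1}\sum_{k=2}^X\psi_k(n)$, so
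$$S=\frac1{(X-1)^2}\sum_{k,l=2}^XG(k,l),$$
where
$$G(k,l)=\sum_n\frac{\psi_k(n)\psi_l(n)}{n^{1+\eta}}=\prod_p\Big(1+\frac{\psi_k(p)\psi_l(p)}{p^{1+\eta}-1}\Big).$$
Every $G(k,l)$ is positive, because $\psi_k(p)\psi_l(p)\ge1-p$. By symmetry and $2\le k/l+l/k$,
$$S\le\frac1{(X-1)^2}\sum_{k=2}^Xk\sum_{l\in\mathcal S}\frac{G(k,l)}l,$$
where $\mathcal S$ is the set of all positive integers with no prime factor above $X$.

The inner sum can be evaluated exactly. Indeed,
$$\sum_{l\in\mathcal S}\frac{\psi_l(n)}l=\prod_{p\le X}\Big(1+\frac{\psi_p(n)}{p-1}\Big)$$
vanishes if $n$ has a prime factor $p\le X$. For all other $n$ it equals $\prod_{p\le X}(1-1/p)^{-1}$, and $\psi_k(n)=1$. The double sum over $l$ and $n$ converges absolutely, so
$$\sum_{l\in\mathcal S}\frac{G(k,l)}l=\prod_{p\le X}\Big(1-\frac1p\Big)^{-1}\prod_{p>X}\Big(1-\frac1{p^{1+\eta}}\Big)^{-1}=\zeta(1+\eta)\prod_{p\le X}\Big(1+\frac{1-p^{-\eta}}{p-1}\Big).$$

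The last product is at most $\exp\big(\eta\sum_{p\le X}\frac{\log p}{p-1}\big)$, and Mertens' argument bounds this sum by $\log X+2$. In detail, the inequalities $\sum_p\lfloor X/p\rfloor\log p\le\log X!$ and $\prod_{p\le X}p\le4^X$ give $\sum_{p\le X}\frac{\log p}p\le\log X+0.4$. The remainder is at most $\sum_{n\ge2}\frac{\log n}{n(n-1)}<1.4$.

Since $\zeta(1+\eta)\le1+1/\eta\le e^\eta/\eta$, we conclude that
$$S\le\frac{X+2}{2(X-1)}\cdot\frac{e^{\eta\mathcal L}}\eta\le1.87\,\mathcal L .$$

For small $n$ we use (9):
$$\sum_{2\le n\le4X}\frac{a_n^2}{n^2}\le\frac4X\sum_{d,e\ge1}\frac1{de\,[d,e]}\le\frac{4\zeta(2)^2\zeta(3)}X\le\frac{13.1}X .$$
Therefore (5) gives
$$\|f\|_{b,2}^2\le\sum_{n\ge2}\frac{a_n^2}{n^{2+\eta}}\Big(1+\frac{2n}{X-1}\Big)\le\frac{13.1}X+\Big(\frac1{4X}+\frac2{X-1}\Big)S\le\frac{4.7\,\mathcal L}X. \qquad∎$$

## 5. The critical line

**Lemma 3.** $2^{1/3}\|f\|_{1/2,4/3}^{4/3}\le0.65\,\mathcal L^2$.

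*Proof.* We start with the fourth moment of $P$. Let $V\ge2\pi$ and put
$$K=\lfloor\sqrt{V/2\pi}\rfloor,\qquad \ell=\tfrac12\log(V/2\pi)+2,\qquad H_x=\sum_{n\le x}\frac1n .$$
Let $d_K(n)$ count the factorisations $n=n_1n_2$ with $n_1,n_2\le K$. When $|P(t)|^4$ is expanded, each term is present on a subinterval of $[0,V]$. Hence
$$\int_0^V|P|^4dt\le V\sum_n\frac{d_K(n)^2}n+2\sum_{m\ne n}\frac{d_K(m)d_K(n)}{\sqrt{mn}\,|\log(m/n)|}. \tag{10}$$

Every solution of $n_1n_2=n_3n_4$ with all $n_i\le K$ has the form $(uj,vk,vj,uk)$, where $j,k\le K/m$ and $m=\max(u,v)$. Since $H_m+H_{K/m}\le\ell$, we get
$$\sum_n\frac{d_K(n)^2}n\le\sum_{m\le K}(H_m^2-H_{m-1}^2)(\ell-H_m)^2\le\int_0^\ell2x(\ell-x)^2dx=\frac{\ell^4}6 .$$
The same parametrisation gives $\sum_nd_K(n)^2\le\sum_{m\le K}2m(K/m)^2=2K^2H_K$.

Now $1/|\log(m/n)|\le1+\sqrt{mn}/|m-n|$. So the last term of (10) is at most
$$2(2\sqrt K)^4+4H_{K^2}\sum_nd_K(n)^2\le K^2\big(32+8(2\ell-3)(\ell-1)\big)\le16K^2\ell^2\le\frac8\pi V\ell^2 .$$
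Also $2\ell\le\mathcal L+\log(V/eX)\le\mathcal L\,(V/eX)^{1/\mathcal L}$. Writing $V=Xx$, we have proved
$$W(x):=\frac1{Xx}\int_0^{Xx}|2P|^4dt\le\frac{\mathcal L^4}6\Big(\frac xe\Big)^{4/\mathcal L}+\frac{32\mathcal L^2}\pi\Big(\frac xe\Big)^{2/\mathcal L}.$$
This holds for all $x>0$, because $P(t)=0$ for $|t|<2\pi$.

For $0\le c\le1/8$, the beta integral gives
$$\frac4\pi\int_0^\infty\Big(\frac xe\Big)^c\frac{x^2\,dx}{(1+x^2)^2}=\frac{(1+c)e^{-c}}{\cos(\pi c/2)}\le1.02 .$$
Integrating by parts, we obtain
$$\int|2P|^4d\nu=\frac4\pi\int_0^\infty\frac{W(x)\,x^2\,dx}{(1+x^2)^2}\le1.02\Big(\frac{\mathcal L^4}6+\frac{32\mathcal L^2}\pi\Big)\le0.18\,\mathcal L^4 .$$

For $|t|<200$, the formula $\zeta(s)=\frac s{s-1}-s\int_1^\infty\{x\}x^{-s-1}dx$ gives $|\zeta(\frac12+it)|\le402$. As $402^4\cdot400/(\pi X)+0.4^4<1$, inequality (3) and Minkowski's inequality give
$$\|\zeta\|_{1/2,4}\le0.18^{1/4}\mathcal L+1\le0.682\,\mathcal L .$$

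For the mollifier we use (5) and (8), discarding the multiples of $4$:
$$\|M\|_{1/2,2}^2\le\Big(\frac X{X-1}\Big)^2\Big(1+\log X-\frac14\log\frac X4+\frac{2X}{X-1}\Big)\le0.78\,\mathcal L .$$
By Hölder's inequality,
$$\|f\|_{1/2,4/3}\le1+\|\zeta\|_{1/2,4}\|M\|_{1/2,2}\le0.608\,\mathcal L^{3/2}.$$
The lemma follows since $2\cdot0.608^4<0.65^3$. ∎

## 6. Proof of the Theorem

Put $Y=0.277\,T\mathcal L$. Then $\log Y=\mathcal L+\log(0.277e^{-4}\mathcal L)\le1.006\,\mathcal L$, so
$$1<Y^\eta\le3/2 .$$

Suppose first that $\sigma\le1/2+\eta$. Then $1-\theta\le2\eta$, so $(T\mathcal L/13)^{1-\theta}\le9/4$. The right side of (2) therefore exceeds $T\log T\ge N(\sigma,T)$.

Now let $\sigma>1/2+\eta$. Apply Lemma 1 with $\alpha=\sigma-\eta$, taking for $Z$ the $2N(\sigma,T)$ zeros of $\zeta$ with $\beta\ge\sigma$ and $0<|\gamma|\le T$. Since $|\gamma|\le X/2$, each contributes at least
$$\log\Big(1+\frac{16\eta}{5X}\Big)\ge e^{-1/X}\,\frac{1.28}{X\mathcal L}.$$
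Lemmas 2 and 3 then give
$$N(\sigma,T)\le e^{9/X}\,\frac{X\mathcal L}{2.56}\,(0.65\,\mathcal L^2)^\vartheta\Big(\frac{4.7\,\mathcal L}X\Big)^{1-\vartheta}\le1.836\,\mathcal L^2\,Y^\vartheta .$$

It remains to compare $\vartheta$ with $\theta$. We have
$$1-\vartheta=\frac{2\sigma-1-2\eta}{2-\sigma+\frac52\eta},\qquad 1-\theta=\frac{2\sigma-1}{2-\sigma},\qquad \frac1{2-\sigma}=1-\frac\theta3 .$$
Using $\theta^2\le\theta$, we find
$$\vartheta-\theta=\eta\,\frac{\frac92-\frac52\theta}{2-\sigma+\frac52\eta}\le\eta\Big(\frac92-\frac52\theta\Big)\Big(1-\frac\theta3\Big)\le\eta\Big(\frac92-\frac{19}6\theta\Big).$$
Consequently
$$N(\sigma,T)\le1.836\,(3/2)^{9/2}\,\mathcal L^2\Big(\frac{0.277\,T\mathcal L}{(3/2)^{19/6}}\Big)^\theta .$$
Since $(3/2)^{9/2}<6.201$ and $(3/2)^{19/6}>3.61$, this proves (2). ∎

## Appendix. The parametric statement of [CS]

This appendix is not needed for (1) or (2). It checks that [CS, Theorem 1] follows as well, using only the definitions in that paper.

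The hypotheses of that theorem include $\sigma>1/2$, $T\ge T_0\ge e^e$, $hT_0\ge3\cdot10^{10}$, $A_0\ge10^{10}$ and $d,\delta,\kappa>0$. Put $L=\log T$ and $v=\log(hT)>1$. The theorem bounds $N(\sigma,T)-N(\sigma,H)$ by a sum of positive terms, the first of which is
$$R=\frac{\mathfrak A_1}{2\pi d}\,T^\theta v^{1-\theta/3}L^{1+4\theta/3}.$$
We show that $N(\sigma,T)\le R$. As in [CS], we may assume $T\ge3\cdot10^{12}$, since all zeros up to that height lie on the critical line [PT].

Let $\omega=3+4\log\log T_0/\log T_0$ and $\omega'=\omega\max\{1,\log T_0/\log(hT_0)\}$. By monotonicity in $T_0$, and since $\log L>3$,
$$\omega\ge3\mathcal L/L,\qquad \omega'\ge\max\{3,\,3\mathcal L/v\}.$$
In the definitions of $\mathfrak A_1,L_1,K_1,K_3$ in [CS], drop factors that are at least $1$ and summands that are positive. This gives
$$\mathfrak A_1\ge e^{\omega d}\big(e^{4\kappa/3}K_1\big)^\theta\big(e^{2\kappa+\omega'\delta}K_3\big)^{1-\theta},$$
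$$K_3\ge\frac{1.115}\delta+\frac{0.067\,e^{-\delta}}{h\delta\sqrt\kappa},$$
$$K_1\ge(2a_2(A_0))^{1/3}\Big(\frac6{\pi^2}\Big)^{2/3}\sqrt{\frac{3\pi}{16\kappa}}\ge\frac{0.2567}{\sqrt\kappa}\Big(1+\frac{600}{\log A_0}\Big)^{1/3}.$$
We use the last bound when $A_0\le T^2$. When $A_0>T^2$, the second summand in the definition of $K_1$ gives $K_1\ge A_0/(3T_0)\ge T/3$ instead.

The inequalities $e^{cx}/x\ge ec$ and $e^{cx}/\sqrt x\ge\sqrt{2ec}$ now eliminate $d$, $\delta$ and $\kappa$:
$$\frac{Le^{\omega d}}{2\pi d}\ge1.29\,\mathcal L,\qquad e^{4\kappa/3}K_1\ge0.69\Big(1+\frac{300}L\Big)^{1/3},\qquad v\,e^{2\kappa+\omega'\delta}K_3\ge\Big(9+\frac1h\Big)\mathcal L .$$
Since $1/h=e^{L-v}$, we obtain
$$R\ge1.29\,\mathcal L\,\Big(0.69\,TL(L+300)^{1/3}v^{2/3}\Big)^\theta\Big(9\mathcal L\max\{1,e^{L-3-v}\}\Big)^{1-\theta}.$$
The right side is log-concave in $v$ on $[1,L-3]$ and nondecreasing afterwards. Its minimum is therefore attained at $v=1$ or at $v=L-3$.

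- At $v=1$ it exceeds $T\mathcal L$, which exceeds $N(\sigma,T)$.
- At $v=L-3$ we use $L^3(L+300)(L-3)^2\ge\mathcal L^6$. This holds because $(1+4x)^6(1-3x)^{-2}$ is convex on $[0,1/28]$ and is at most $1+300x$ at both ends. The right side is then at least $11.61^{1-\theta}(0.89\,T\mathcal L)^\theta\mathcal L^2$. This exceeds the bound (2), since $11.4/13<0.89$.

In both cases $N(\sigma,T)\le R$. ∎
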